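\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\F{{\mathcal F}}
\def\N{{\mathcal N}}
\def\reel{{\rm Re}}
\def\tr{{\rm Tr}}
\def\diag{{\rm diag}}
\def\dist{{\rm dist}}
\def\Aff{{\rm Aff}}
\def\Cvx{{\rm Cvx}}
\def\Ccv{{\rm Ccv}}
\def\Mon{{\rm Mon}_2}
\newcommand{\bigL}{\mathop{\mathrm{Lex}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{demo}{\begin{proof}}{\end{proof}}

\begin{document}

\title{Noncommutative ordered spaces: one function is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isocone is a generating closed convex cone of self-adjoint elements of a $C^*$-algebra which is stable under all continuous non-decreasing functions. Besnard proved that finite-dimensional isocones are lexicographic sums. We obtain this conclusion under the weakest possible stability hypothesis. A generating closed convex cone which contains the constants is an isocone, in any dimension, as soon as it is stable under one continuous function on $\RR$ which is neither convex nor concave. For functions defined on intervals there is exactly one further obstruction, matrix monotonicity of order two. We then determine all the pairs formed by a unital $C^*$-algebra and a family of functions for which every stable cone with non-empty interior is an isocone. In particular, a simple infinite-dimensional algebra has no proper cone of this kind which is stable under a non-affine function.
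\end{abstract}

\section{Introduction}

A causal structure can be encoded in the set of functions which do not decrease towards the future. Isocones were introduced by Besnard in \cite{bes1} to play the same role when the observables do not commute. Their decisive axiom says that $f(a)$ is a causal observable whenever $a$ is one and $f$ is continuous and non-decreasing. It turns out to be very restrictive. The main theorem of \cite{bes2} states that every isocone of a finite-dimensional $C^*$-algebra is a lexicographic sum over an ordinary poset, in which only the summands $M_2(\CC)$ can carry an internal order. Bizi and Besnard \cite{BB} later described the orders induced by isocones in almost-commutative algebras, and found them to be lexicographic too. A review is given in \cite{bes3}.

All these results assume stability under every non-decreasing function. Affine changes of scale only express a choice of unit and origin, and we will always allow them. But which nonlinear ones are responsible for the classification? We answer this question completely.

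First, a single function is enough. Any continuous function on $\RR$ which is neither convex nor concave, such as $x^3$ or $\tanh x$, forces stability under all the non-decreasing ones. More generally, a family of non-decreasing functions defined on intervals has this effect in every $C^*$-algebra if and only if its members are not all convex, not all concave, and not all matrix monotone of order two. In finite dimension we thus get Besnard's classification from an optimal hypothesis.

Second, a given algebra may require even less. For each unital $C^*$-algebra we find the exact condition on the family under which all stable cones with non-empty interior are isocones (theorem \ref{main}). There are four cases, distinguished by the dimension and the ideal structure. For instance, stability under operator monotone functions already makes such a cone trivial in ${\cal B}(H)$ when $\dim H\neq2$, and any non-affine function does so in a simple infinite-dimensional algebra.

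The model for our first result is the theorem of de Leeuw and Katznelson \cite{dLK}: a closed subspace of ${\cal C}(X,\RR)$ which contains the constants, separates the points and is stable under one continuous non-affine function is the whole space. The use of regularization and Taylor's formula comes from there. For cones this only gives inequalities, which we integrate by means of the invariance theorem for flows \cite{brezis,martin}. The Lie algebra argument which follows is the classical one for vector fields on the line. For the second result we borrow from \cite{bes2} the idea of using the lattice of projections of the cone, together with their small unitary perturbations.

Section 2 gives the definitions and the known results that we need. Section 3 contains the reduction of the functional calculus axiom, and section 4 the examples which show that it is sharp. In section 5 we treat the algebras in which these examples do not exist, and prove the main theorem.

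Throughout, $A$ is a non-zero unital $C^*$-algebra, $\reel(A)$ is its self-adjoint part and $A^+$ its positive part. For $a\in\reel(A)$ we write $\max(a)$ and $\min(a)$ for the extremities of the spectrum $\sigma(a)$, and $a_+$ for the positive part of $a$. Ideals are closed and two-sided, and $A$ is prime if any two non-zero ideals have non-zero intersection. We recall that a $C^*$-algebra of dimension at least two contains two orthogonal non-zero positive elements, and an infinite orthogonal sequence of them if its dimension is infinite. The elementary comparison theory of projections in von Neumann algebras \cite[chapter V]{tak} will be used freely, and $z(p)$ denotes the central support of $p$.

\section{Isocones and operating functions}

\begin{definition}
A \emph{cone} of $A$ is a norm-closed convex cone $I\subset\reel(A)$ which contains $\RR1$. It is \emph{generating} if $I-I$ is dense in $\reel(A)$, \emph{solid} if it has non-empty interior in $\reel(A)$, and \emph{trivial} if $I=\reel(A)$.
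\end{definition}

Solid cones are generating, and in finite dimension the two notions coincide.

\begin{definition}
A continuous function $f:D\to\RR$, where $D$ is a non-empty open interval, \emph{operates} on $I$ if $f(a)\in I$ for all $a\in I$ with $\sigma(a)\subset D$. If $f$ is non-decreasing we call it a \emph{local isotony}. A \emph{pre-isocone} is a cone on which all local isotonies operate, and an \emph{isocone} is a generating pre-isocone.
\end{definition}

These are the (weak or ultraweak) isocones of \cite{bes2}, where the following is proved.

\begin{theorem}[Besnard]\label{besnard}
Let $I$ be an isocone of $\bigoplus_{x\in P}M_{n_x}(\CC)$, with $P$ finite. There exist a partial order $\preceq$ on $P$ and isocones $I_x$ of $M_{n_x}(\CC)$, trivial when $n_x\ne2$, such that
\begin{equation}\label{lex}
I=\bigL_{x\in P}I_x:=\Big\{a\in\bigoplus_{x\in P}I_x\ \Big|\ x\prec y\Rightarrow\max(a_x)\le\min(a_y)\Big\}.
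\end{equation}
Conversely, every such lexicographic sum is an isocone.
\end{theorem}

Four classes of local isotonies will appear. The classes $\Aff$, $\Cvx$ and $\Ccv$ consist of the affine, convex and concave ones. The class $\Mon$ consists of those which are matrix monotone of order two: $a\le b$ implies $f(a)\le f(b)$ for hermitian $2\times2$ matrices with spectra in $D$. We recall its classical description \cite{lowner,dobsch}, see also \cite{donoghue}.

\begin{theorem}[L\"owner, Dobsch]\label{LD}
Let $f$ be smooth on an open interval, with $f'>0$. The following are equivalent:
\begin{enumerate}
\item $f\in\Mon$,
\item $f'(x)f'(y)(x-y)^2\ge(f(x)-f(y))^2$ for all $x,y$,
\item $2f'f'''\ge3(f'')^2$.
\end{enumerate}
\end{theorem}

Smoothness can always be arranged. Let $\rho_\eta$ be a smooth probability density supported in $[-\eta,\eta]$, and define the \emph{regularizations} of $f$ by
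$$f_\eta(x)=\eta x+\int f(x-y)\rho_\eta(y)\,dy,\qquad [x-\eta,x+\eta]\subset D.$$
They are smooth and converge to $f$ locally uniformly, and $f_\eta'>0$ if $f$ is a local isotony. If $f$ operates on a cone, so does $f_\eta$. A local isotony belongs to one of our four classes if and only if all its regularizations do.

Let us draw two consequences. If a function which is not non-decreasing operates on $I$, then $f_\eta'(x)<0$ for some $\eta$ and $x$. Since $f_\eta'(x)a=\lim_{\epsilon\downarrow0}(f_\eta(x+\epsilon a)-f_\eta(x))/\epsilon$, we get $-I=I$, and $I$ is trivial if it is generating. So nothing is lost by considering only local isotonies. Next, condition 3 of theorem \ref{LD} says that $(f')^{-1/2}$ is concave. A positive concave function on $\RR$ is constant, hence the members of $\Mon$ which are defined on all of $\RR$ are affine.

Our last tool is the Banach space version of the Nagumo--Brezis invariance theorem \cite{brezis}, due to Martin \cite{martin}.

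\begin{theorem}[Martin]\label{martin}
Let $F$ be a closed subset of a Banach space $E$, and $V:E\to E$ a locally Lipschitz map such that $\dist(a+hV(a),F)=o(h)$ as $h\downarrow0$, for each $a\in F$. Then every solution $u:[0,T]\to E$ of $u'=V(u)$ with $u(0)\in F$ takes its values in $F$.
\end{theorem}

\section{Reducing the functional calculus axiom}

Let $I$ be a cone of $A$. We call $(a,\phi)$ a \emph{contact pair} if $a\in I$ and $\phi$ is a continuous linear form on $\reel(A)$ such that $\phi(I)\subset\RR_+$ and $\phi(a)=0$. Note that $\phi(1)=0$. The two lemmas below allow us to go back and forth between the operating functions and the moments $\phi(a^k)$.

\begin{lemma}\label{taylor}
Let $(a,\phi)$ be a contact pair such that $\phi(a^j)=0$ for all $j<k$. If a smooth function $f$ operates on $I$, then $\phi(a^k)f^{(k)}\ge0$.
\end{lemma}
\begin{demo}
For $x$ in the domain of $f$ and small $\epsilon>0$ we have
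$0\le\phi(f(x+\epsilon a))=\frac{\epsilon^k}{k!}f^{(k)}(x)\phi(a^k)+O(\epsilon^{k+1})$.
\end{demo}

We write $\Phi^v_t$ for the local flow of the scalar equation $x'=v(x)$.

\begin{lemma}\label{flow}
Let $v$ be a real polynomial such that $\phi(v(a))\ge0$ for all contact pairs. If $a\in I$, $t\ge0$ and $\Phi^v_t$ is defined on $\sigma(a)$, then $\Phi^v_t(a)\in I$.
\end{lemma}
\begin{demo}
Let $a\in I$. The continuous forms which are non-negative on $I+\RR a$ are those which make a contact pair with $a$. By the Hahn--Banach theorem, $v(a)$ is in the closure of $I+\RR a$. If $b\in I+\RR a$, then $a+hb\in I$ for small $h>0$, so that $\dist(a+hv(a),I)\le h\|v(a)-b\|$. Hence this distance is $o(h)$. Theorem \ref{martin} now applies to $u(s)=\Phi^v_s(a)$, which solves $u'=v(u)$ in $\reel(A)$.
\end{demo}

\begin{definition}
A cone $I$ is \emph{upper stable} if $(\lambda-a)^{-1}\in I$ whenever $a\in I$ and $\lambda>\max(a)$. It is a \emph{L\"owner cone} if both $I$ and $-I$ are upper stable.
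\end{definition}

Thus $I$ is a L\"owner cone if and only if every increasing M\"obius map, restricted to an interval which avoids its pole, operates on $I$. By L\"owner's integral representation this is the same as stability under operator monotone functions, which explains the name.

\begin{propo}\label{second}
If a local isotony which is not concave operates on $I$, then $\phi(a^2)\ge0$ for all contact pairs, and $I$ is upper stable. If one which is not convex operates, then $\phi(a^2)\le0$ for all contact pairs, and $-I$ is upper stable.
\end{propo}
\begin{demo}
In the first case $f_\eta''$ is positive somewhere for some $\eta$, and lemma \ref{taylor} gives the inequality. Lemma \ref{flow} then applies to $v(x)=x^2$, whose flow is $x/(1-tx)$. Given $a\in I$ and $\lambda>\max(a)$, put $b=a-\max(a)\le0$ and $t=(\lambda-\max(a))^{-1}$. Then $I$ contains
$$b(1-tb)^{-1}=-t^{-1}+t^{-2}(\lambda-a)^{-1}.$$
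For the second case consider $-I$ and $x\mapsto-f(-x)$.
\end{demo}

\begin{propo}\label{third}
If $\phi(a^2)=\phi(a^3)=0$ for all contact pairs, then $I$ is a pre-isocone.
\end{propo}
\begin{demo}
Let $\mathfrak g$ be the vector space of polynomials $v$ such that $\phi(v(a))=0$ for all contact pairs. Take $v,w\in\mathfrak g$ and a contact pair $(a,\phi)$. By lemma \ref{flow} applied to $\pm v$ and $\pm w$, for small $t$ the cone contains
$$\Phi^w_{-t}\circ\Phi^v_{-t}\circ\Phi^w_t\circ\Phi^v_t(a)=a+t^2(vw'-v'w)(a)+O(t^3).$$
Applying $\phi$, and then exchanging $v$ and $w$, we find that $vw'-v'w\in\mathfrak g$. For $v=x^2$ and $w=x^k$ this polynomial is $(k-2)x^{k+1}$. Since $1,x,x^2,x^3\in\mathfrak g$, all polynomials belong to $\mathfrak g$.

Let now $a\in I$, $t\ge0$, and let $v$ be a Lipschitz function with compact support. Choose polynomials $v_n$ converging uniformly to $v$ on a compact interval whose interior contains $\sigma(a)$ and the support of $v$. By Gronwall's lemma, $\Phi^{v_n}_t$ is defined on $\sigma(a)$ for large $n$ and converges uniformly there to $\Phi^v_t$. Hence $\Phi^v_t(a)\in I$.

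Given $c>\min(a)$, take $v$ positive on $(\min(a)-1,c)$ and zero elsewhere. As $t\to\infty$, $\Phi^v_t(x)$ increases to $\max\{x,c\}$, uniformly on $\sigma(a)$ by Dini's theorem. It follows that all the functions $\max\{x,c\}$ operate on $I$, and by symmetry so do the functions $\min\{x,d\}$. On a compact interval, a piecewise linear non-decreasing function is a constant plus a non-negative combination of composites $\min\{\max\{x,c\},d\}$. We conclude by uniform approximation.
\end{demo}

\begin{theorem}\label{three}
Let $\F$ be a family of local isotonies which is contained in none of the classes $\Cvx$, $\Ccv$, $\Mon$. In any unital $C^*$-algebra, every cone on which $\F$ operates is a pre-isocone.
\end{theorem}
\begin{demo}
By proposition \ref{second}, such a cone $I$ is a L\"owner cone and $\phi(a^2)=0$ for all contact pairs. The third derivative of $(\lambda-x)^{-1}$ is positive, so lemma \ref{taylor} gives $\phi(a^3)\ge0$.

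Suppose that $\phi(a^3)>0$ for one contact pair. By the same lemma, every smooth operating function has a non-negative third derivative. Let $f$ be a regularization of a member of $\F$, let $x$ be in its domain, and for $c\in\RR$ put
$$g(y)=\frac{y-f(x)}{1-c(y-f(x))}.$$
The restriction of $g\circ f$ to a small interval around $x$ operates on $I$. Therefore
$$0\le(g\circ f)'''(x)=f'''(x)+6cf'(x)f''(x)+6c^2f'(x)^3.$$
As this holds for all $c$, we have $3f''(x)^2\le2f'(x)f'''(x)$. By theorem \ref{LD} we get $\F\subset\Mon$, which is excluded. Hence proposition \ref{third} applies.
\end{demo}

\begin{cor}\label{one}
Let $f:\RR\to\RR$ be continuous, and neither convex nor concave. Every generating cone $I$ such that $f(I)\subset I$ is an isocone. If $A$ is finite-dimensional, $I$ is a lexicographic sum (\ref{lex}).
\end{cor}
\begin{demo}
If $f$ is not non-decreasing, $I$ is trivial. Otherwise $f\notin\Mon$ since it is not affine, and we use theorems \ref{three} and \ref{besnard}.
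\end{demo}

\underline{Remark}: for some functions even the multiplication by positive scalars need not be assumed. Let $S\subset\reel(A)$ be closed, contain $\RR1$, and be stable under sums and under $\tanh$. For $a\in S$ and $t>0$, define $c_n$ by $2ne^{-2c_n}=t$. Then $n(1+\tanh(a-c_n))\to te^{2a}$ and $n(\tanh(a+c_n)-1)\to-te^{-2a}$. So $e^{2x}$ and $-e^{-2x}$ map $S$ into the cone $I=\{a\,|\,\RR_+a\subset S\}$, which is a pre-isocone by theorem \ref{three}. Taking logarithms gives $S=I$.

\section{Some cones which are not isocones}

We now show that each of the three classes is a real obstruction. We will use twice the following fact.
\begin{quote}
$(*)$ If $A$ is neither simple nor isomorphic to $\CC^2$, it has a proper ideal of dimension at least two.
\end{quote}
Indeed, a one-dimensional ideal is a direct summand, and can be replaced with its complement.

\begin{propo}\label{convex}
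Suppose that $A=M_N(\CC)$ with $N\ge3$, or that $A$ is neither simple nor isomorphic to $\CC^2$. Then $A$ has a solid cone on which $\Cvx$ operates and which is not an isocone. The same holds for $\Ccv$.
\end{propo}
\begin{demo}
The concave case follows from the convex one by changing $I$ to $-I$.

If $A$ is not simple, let $K$ be an ideal given by $(*)$ and $\pi:A\to A/K$ the quotient map. Choose orthogonal non-zero $h,k\in K^+$, and a state $\omega$ with $\omega(h)>0$ and $\omega(k)>0$. The set
$$I=\{a\in\reel(A)\,|\,\max(\pi(a))\le\omega(a)\}$$
is a cone, $h$ is an interior point, and $\Cvx$ operates by Jensen's inequality. For large $t$ we have $th-k\in I$, but the function $\min\{x,0\}$ sends this element to $-k\notin I$.

If $A=M_N(\CC)$, put $\ell(b)=b_{11}-\frac23\tr(b)$ and
$$I=\{a\in\reel(A)\,|\,\ell(a-\min(a))\ge0\}.$$
The function $\ell(a-\min(a))=\ell(a)+(\frac{2N}3-1)\min(a)$ is concave and positively homogeneous, so $I$ is a cone. It has $\diag(1,0,\ldots,0)$ as an interior point. It is not an isocone, since it contains $\diag(2,1,0,\ldots,0)$ and not $\diag(1,1,0,\ldots,0)$.

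Let $a\in I$ be non-scalar, and let $\lambda_1\ge\ldots\ge\lambda_N=0$ be the eigenvalues of $a-\min(a)$. Let $w_i$ be the squared modulus of the first coordinate of the $i$-th vector in a corresponding orthonormal eigenbasis. Then $\sum w_i=1$ and $\sum\lambda_i(w_i-\frac23)\ge0$. We have $w_j\le\frac23$ for $j\ge2$, for otherwise the last sum would be at most $\lambda_1(w_1+w_j-\frac43)<0$. Now let $f\in\Cvx$ be defined on $\sigma(a)$, and put $g(x)=f(x+\min(a))-f(\min(a))$ and $\kappa=g(\lambda_1)/\lambda_1\ge0$. By convexity $g(\lambda_i)\le\kappa\lambda_i$, with equality for $i=1$. Hence
$$\sum g(\lambda_i)(w_i-\tfrac23)\ge\kappa\sum\lambda_i(w_i-\tfrac23)\ge0,$$
which means that $f(a)\in I$.
\end{demo}

For the class $\Mon$ we need to know that it respects certain operator inequalities in every dimension.

\begin{lemma}\label{twopoints}
Let $f\in\Mon$ have domain $D$, and let $b\le c$ be bounded self-adjoint operators with spectra in $D$. If one of the two spectra has at most two points, then $f(b)\le f(c)$.
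\end{lemma}
\begin{demo}
We may suppose that $f$ is smooth with $f'>0$. Since $-f(-x)$ is also in $\Mon$ and the case of a scalar operator is clear, we may suppose that $\sigma(c)=\{s,t\}$ with $s<t$. The function
$$r(x)=\frac{f'(s)}{f(x)-f(s)}-\frac1{x-s}$$
extends continuously to $D$, and $r'\le0$ away from $s$ by condition 2 of theorem \ref{LD}. So $r$ is non-increasing. We compare
$$f(x)=f(s)+\frac{f'(s)(x-s)}{1+r(x)(x-s)}\quad\mbox{and}\quad g(x)=f(s)+\frac{f'(s)(x-s)}{1+r(t)(x-s)}.$$
The first denominator is positive on $D$ because $f$ is increasing. The second one is at least as large as the first for $x\le s$, and it is positive on $[s,t]$ because it is so at both ends. Thus on $D\cap(-\infty,t]$ the increasing M\"obius map $g$ has no pole, and is operator monotone. On this interval $g-f$ has the sign of $(x-s)^2(r(x)-r(t))$, so $f\le g$ with equality at $s$ and $t$. Therefore $f(b)\le g(b)\le g(c)=f(c)$.
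\end{demo}

\begin{definition}
A unital $C^*$-algebra is \emph{narrow} if each of its non-zero quotients, itself included, is prime, or isomorphic to $\CC^3$, or isomorphic to $\CC\oplus S$ with $S$ simple.
\end{definition}

The finite-dimensional narrow algebras are $M_N(\CC)$, $\CC\oplus M_N(\CC)$ and $\CC^3$. Algebras whose ideals are totally ordered, like simple algebras and ${\cal B}(H)$, are narrow.

\begin{propo}\label{wide}
If $A$ is not narrow, it has a solid cone on which $\Mon$ operates and which is not an isocone.
\end{propo}
\begin{demo}
The required properties pass to inverse images under quotient maps. So we may suppose that $A$ itself is not prime, not $\CC^3$, and not of the form $\CC\oplus S$ with $S$ simple. Then it has ideals $K_1,K_2$ such that
$$K_1\cap K_2=0,\qquad K_2\ne0,\qquad\dim K_1\ge2,\qquad\dim A/K_1\ge2.$$
Indeed, if $A$ has no one-dimensional ideal, any two non-zero ideals with zero intersection will do. Otherwise $A=\CC\oplus B$, and we take $K_2=\CC$ and apply $(*)$ to $B$.

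Let $\pi_1$ and $\pi_2$ be unital representations of $A$ with kernels $K_2$ and $K_1$ respectively. Choose $k\in\reel(K_1)$ with non-zero positive and negative parts. As $\pi_1$ is faithful on $K_1$, there is a unit vector $\xi$ such that
$$\langle\xi,\pi_1(k)\xi\rangle<0<\langle\xi,\pi_1(k_+)\xi\rangle.$$
Let $p$ be the projection on $\CC\xi$. Since $\pi_2(K_2)$ is a non-zero ideal in an algebra of dimension at least two, there is $h\in K_2^+$ such that $\pi_2(h)$ is neither zero nor invertible. After rescaling $h$, we have $\pi_2(h)\ge q$ for a non-zero projection $q$.

We define $I$ as the set of $a\in\reel(A)$ for which there exist real numbers $s\le t$ with
\begin{equation}\label{sandwich}
\pi_1(a)\le sp+t(1-p)\quad\mbox{and}\quad s(1-q)+tq\le\pi_2(a).
\end{equation}
Compressing by $p$ and $q$ gives $\min(a)\le s\le t\le\max(a)$. It follows that $I$ is closed, hence a cone. If $f\in\Mon$ is defined on $\sigma(a)$, then it is defined at $s$ and $t$, and by lemma \ref{twopoints} the element $f(a)$ satisfies (\ref{sandwich}) with $f(s)$ and $f(t)$. So $\Mon$ operates on $I$.

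Fix $s$ with $\langle\xi,\pi_1(k)\xi\rangle<s<0$. For large $t>0$ the operator $sp+t(1-p)-\pi_1(k)$ is positive and invertible, as one sees from its Schur complement. Put $a=k+(t+1)h$. Then $\pi_1(a)=\pi_1(k)$, and $\pi_2(a)-s(1-q)-tq\ge q-s(1-q)$ is also positive and invertible. Thus $a$ is an interior point of $I$.

Suppose that $a_+=k_++(t+1)h$ satisfied (\ref{sandwich}) with some $s'\le t'$. The first inequality would give $s'>0$, and the second one $(t+1)\pi_2(h)\ge s'$. This contradicts the choice of $h$, so $I$ is not an isocone.
\end{demo}

Our last example shows that in infinite dimension generating cones can behave quite differently from solid ones.

\begin{propo}\label{car}
The simple algebra $A=\bigotimes_{k\ge1}M_2(\CC)$ has a generating L\"owner cone which is not an isocone.
\end{propo}
\begin{demo}
For $i=0,1$ let $E_i$ be the set of binary sequences which are eventually equal to $i$. Let $\pi_i$ be the representation of $A$ on $\ell^2(E_i)$ in which the $k$-th factor acts on the $k$-th digit. The bijection $E_0\to E_1$ given by
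$$0^\infty\mapsto1^\infty,\qquad w10^\infty\mapsto w01^\infty\quad(w\mbox{ a finite word})$$
defines a unitary $U$. Put $\Delta(a)=U^*\pi_1(a)U-\pi_0(a)$ and $I=\{a\in\reel(A)\,|\,\Delta(a)\ge0\}$. Operator monotone functions operate on this cone.

Let $e_k$ be $\diag(0,1)$ in the $k$-th factor, and $h=\sum_{k\ge2}(2/3)^ke_k$. The operator $\Delta(h)$ is diagonal with strictly positive entries: $4/3$ at $0^\infty$ and $10^\infty$, and $(2/3)^k$ at a sequence whose last $1$ is in position $k\ge2$. Let $H_n$ be the finite-dimensional space spanned by the sequences which vanish after position $n$. On the other sequences, our bijection keeps the first $n$ digits and transforms the remaining ones independently of them. Hence, if $b$ is self-adjoint and belongs to the product of the first $n$ factors, $\Delta(b)$ vanishes on $H_n^\perp$, and $b+th\in I$ for large $t$. So $I$ is generating.

Let $\tau$ be the matrix which exchanges the two basis vectors. Take $b=\diag(0,4/3)+\tau$ in the first factor, and $a=b+h$. The space $H_1\simeq\CC^2$ is invariant under $\pi_0(a)$ and $U^*\pi_1(a)U$, which act on it as $b$ and $b'=\tau b\tau+4/3$. Since $b'-b=\diag(8/3,0)$, we have $a\in I$. The eigenvalues of $b$ are $(2\pm\sqrt{13})/3$ and those of $b'$ are $(6\pm\sqrt{13})/3$. Let $f$ be a local isotony on $\RR$ equal to $0$ below $1$ and to $1$ above $3/2$. Then $f(b)$ and $f(b')=\tau f(b)\tau$ are rank one projections, and they differ because $b$ does not commute with $\tau$. Hence $f(a)\notin I$.
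\end{demo}

\section{Solid cones}

\subsection{Overview}

Theorem \ref{three} is now known to be optimal in every algebra which is not narrow. Two questions remain about solid cones. We have found no example for $\Mon$ in narrow algebras, and no example for $\Cvx$ in simple algebras of infinite dimension. We are going to see that there are none.

In subsection \ref{proj} we pass to the bidual, where an interior point gives a supply of projections which can be slightly rotated without leaving the cone. In subsection \ref{simple} we add up many such rotations, which settles the simple case. In subsection \ref{narrow} we use joins and meets instead, and find that a solid L\"owner cone contains the positive part of an ideal, except in representations of dimension at most two. The results are put together in subsection \ref{final}.

\subsection{Projections in the weak closure}\label{proj}

Let $I$ be a solid cone, $M=A^{**}$ the enveloping von Neumann algebra, and $J$ the $\sigma$-weak closure of $I$ in $M$. It is a cone of $M$, and $J\cap A=I$ by the Hahn--Banach theorem.

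\begin{lemma}\label{bidual}
If $I$ is upper stable, then for $b\in J$ and $m\ge\max(b)$ the projection on $\ker(m-b)$ belongs to $J$. If $I$ is a L\"owner cone, the set of projections of $J$ is stable under arbitrary joins and meets.
\end{lemma}
\begin{demo}
The unit ball of $I$ is $\sigma$-weakly dense in that of $J$. Indeed, let $\phi$ be a continuous form on $\reel(A)$ with $\phi\le1$ on the unit ball of $I$. By the Hahn--Banach sandwich theorem there is a form $\psi$ with $\|\psi\|\le1$ and $\phi\le\psi$ on $I$. Then $\phi\le\psi$ on $J$, so $\phi\le1$ on the unit ball of $J$. By convexity the density also holds in the strong topology.

For $\lambda>1$ the map $b\mapsto(\lambda-b)^{-1}$ is strongly continuous on the self-adjoint unit ball. Any non-scalar $b\in J$ can be normalized so that $\min(b)=-1$ and $\max(b)=1$. It follows that $J$ is upper stable. The projection on $\ker(m-b)$ is the strong limit of $\epsilon(m+\epsilon-b)^{-1}$ as $\epsilon\downarrow0$, whence the first claim.

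Taking $b=p+q$ and $m=2$ shows that $p\wedge q\in J$ for projections $p,q\in J$. If $I$ is a L\"owner cone the same holds in $-J$, which contains $1-p$ and $1-q$, so $p\vee q\in J$. Arbitrary joins and meets are monotone limits of finite ones.
\end{demo}

\begin{lemma}\label{cap}
Suppose that $I$ is upper stable and let $a$ be an interior point. There exist $\epsilon,\delta\in(0,1)$ with the following property. Put $\hat a=(a-\max(a)+\epsilon)_+$ and let $P\in M$ be its support. Then $ueu^*\in J$ for every projection $e\le P$ of $M$ and every unitary $u\in M$ with $\|u-1\|\le\delta$.
\end{lemma}
\begin{demo}
Choose $\epsilon$ so that $I$ contains the closed ball of $\reel(A)$ with center $a$ and radius $3\epsilon$. By Goldstine's theorem $J$ contains the corresponding ball of $\reel(M)$. For $0\ne e\le P$, the element $b=a(1-P)+\max(a)P+\epsilon e$ satisfies $\|b-a\|\le2\epsilon$, and $e$ is its eigenprojection for $\max(b)$. If $2\delta(\|a\|+2\epsilon)\le\epsilon$, then $ubu^*\in J$, and we apply lemma \ref{bidual}.
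\end{demo}

We will use this lemma with the following unitaries. If $v$ is a partial isometry such that $v^*v$ and $vv^*$ are orthogonal, put $R_\theta(v)=\exp(\theta(v-v^*))$. Then $\|R_\theta(v)-1\|\le|\theta|$. This rotation sends a vector $\zeta$ in the range of $v^*v$ to $(\cos\theta)\zeta+(\sin\theta)v\zeta$, and fixes the range of $1-v^*v-vv^*$.

We also record an exhaustion argument.

\begin{lemma}\label{exhaust}
Let $w\in M$ be a projection. If every non-zero projection $r_0\le w$ of $M$ dominates a non-zero projection of $J$, then $(wMw)^+\subset J$.
\end{lemma}
\begin{demo}
By Zorn's lemma every projection under $w$ is an orthogonal sum of projections of $J$, hence belongs to $J$. The spectral theorem does the rest.
\end{demo}

\subsection{Simple algebras of infinite dimension}\label{simple}

\begin{theorem}\label{thsimple}
Let $A$ be simple and infinite-dimensional. If a non-affine local isotony operates on a solid cone $I$ of $A$, then $I$ is trivial.
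\end{theorem}
\begin{demo}
By proposition \ref{second}, and up to a change of sign, $I$ is upper stable. Take $\hat a$, $P$ and $\delta$ from lemma \ref{cap}. The hereditary subalgebra $\overline{\hat aA\hat a}$ is infinite-dimensional, since otherwise $A$ would contain a non-zero projection $e$ with $eAe=\CC e$, and would be a matrix algebra. So it contains an orthogonal sequence of non-zero positive elements. Their supports $p_1,p_2,\ldots$ are orthogonal projections under $P$, and $z(p_i)=1$ because $A$ is simple.

Choose $n$ such that $n\sin^2\delta>\cos^2\delta$. Fix $k$, let $i$ range from $k+1$ to $k+n$, and put $w_k=1-\sum_ip_i$. Let $r_0\le w_k$ be a non-zero projection. Shrinking it $n$ times, we obtain a non-zero projection $r\le r_0$ and partial isometries $v_i$ such that $v_iv_i^*=r$ and $e_i:=v_i^*v_i\le p_i$. By lemma \ref{cap}, $J$ contains
$$\frac12\sum_i\sum_{\theta=\pm\delta}R_\theta(v_i)e_iR_\theta(v_i)^*=(\cos^2\delta)\sum_ie_i+(n\sin^2\delta)\,r.$$
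The eigenprojection of this element for its largest eigenvalue is $r$, so $r\in J$. Lemma \ref{exhaust} gives $(w_kMw_k)^+\subset J$. As $w_k\to1$ strongly, $M^+\subset J$. Since $J$ contains the constants, $J=\reel(M)$ and $I=\reel(A)$.
\end{demo}

\subsection{L\"owner cones in narrow algebras}\label{narrow}

Let $\N$ be the intersection of the kernels of the irreducible representations of $A$ of dimension at most two, with $\N=A$ if there are none. The geometric idea of the next proof is that in a projective space which is not a line, every point is the intersection of two lines passing through a given small open set.

\begin{propo}\label{ideal}
Let $I$ be a solid L\"owner cone of an arbitrary unital $C^*$-algebra $A$. Let $\hat a$ be as in lemma \ref{cap}, and let $K$ be the ideal it generates. Then $(K\cap\N)^+\subset I$.
\end{propo}
\begin{demo}
The $\sigma$-weak closure of $K\cap\N$ is $wM$ for a central projection $w\le z(P)$. If $c\le w$ is a non-zero central projection, then $cM$ has an irreducible representation of dimension at least three. Otherwise all its irreducible representations would vanish on $c\N$, and we would have $cw=0$.

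Let $r_0\le w$ be a non-zero projection. By lemma \ref{exhaust} it suffices to find a non-zero projection $r\le r_0$ in $J$.

\emph{First step: there are equivalent non-zero projections $r\le r_0$ and $e\le P$ such that $e\vee r$ is not central,} provided we first move $P$ a little. Since $r_0\le z(P)$, we have $r_0xP\ne0$ for some $x\in\reel(M)$, hence $r_0\exp(i\theta x)P\neq0$ for arbitrarily small $\theta$. Replacing $P$ with such a conjugate and $\delta$ with $\delta/2$, we keep the conclusion of lemma \ref{cap} and may assume that $y=r_0Pr_0\ne0$. We then replace $r_0$ with the support of $y$.

If $r_0Mr_0$ is commutative put $r=r_0$. Otherwise, a maximal commutative $*$-subalgebra of $r_0Mr_0$ containing $y$ is not central in $r_0Mr_0$, and we take for $r$ one of its non-central projections. In both cases let $e\le P$ be the range projection of $Pr$. As $rPr=ry$ has support $r$, the polar decomposition shows that $e\sim r$. In particular $e\vee r\le z(r)\le w$.

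In the first case $e\vee r$ is the sum of the abelian projections $r$ and $(e\vee r)-r\precsim e$. It thus has rank at most two in every irreducible representation of $M$, and cannot be central by our initial remark. In the second case $(r_0-r)Pr=(r_0-r)yr=0$, so $e$ is orthogonal to $r_0-r$ and $r_0(e\vee r)=r$. If $e\vee r$ were central, $r$ would be central in $r_0Mr_0$.

Thus $g=z(r)-(e\vee r)$ is non-zero. Multiplying $e$ and $r$ by $c=z(g)\le z(r)$, we may assume that
$$z(r)=z(g)=c\ne0,\qquad e\vee r=c-g.$$

\emph{Second step: if $e'=ueu^*$ with $u$ unitary and $\|u-1\|\le\delta/2$, then $e'\vee r\in J$.} Indeed $(e'\vee r)-e'\precsim r\sim e'$, so there is a partial isometry $v$ with $v^*v\le e'$ and $vv^*=(e'\vee r)-e'$. With $R=R_{\delta/2}(v)$ we have
$$e'\vee r=e'+vv^*=e'\vee Re'R^*,$$
and this belongs to $J$ by lemmas \ref{cap} and \ref{bidual}.

\emph{Last step.} Let $u$ range over the unitaries $\exp(ix)$, where $x$ is self-adjoint in $(c-r)M(c-r)$ and $\|x\|\le\delta/2$. They commute with $r$, so $J$ contains $ueu^*\vee r=c-ugu^*$. It also contains the meet of these projections, which is $c-G$ with $G=\bigvee_uugu^*\le c-r$. Differentiating $(1-G)\exp(i\theta x)g=0$ at $\theta=0$ gives $(1-G)xg=0$, and by linearity this holds for all $x\in(c-r)M(c-r)$. In other words $(c-r-G)Mg=0$. As $z(g)=c$, we get $G=c-r$. Hence $r=c-G\in J$.
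\end{demo}

\begin{theorem}\label{thnarrow}
Every solid L\"owner cone $I$ of a narrow algebra $A$ is an isocone. If all the non-zero quotients of $A$ are prime and none is isomorphic to $M_2(\CC)$, then $I$ is trivial.
\end{theorem}
\begin{demo}
Suppose that $I$ is not trivial. Let $K_0$ be the closed sum of the ideals whose self-adjoint part lies in $I$, and let $\pi:A\to A/K_0$ be the quotient map. Then $I+\reel(K_0)=I$, so $\pi(I)$ is a non-trivial solid cone whose inverse image in $\reel(A)$ is $I$. It is a L\"owner cone, because a self-adjoint element of the quotient has a self-adjoint lift with the same $\max$ and $\min$. If $\pi(I)$ is an isocone, so is $I$. We may therefore assume that $K_0=0$. There are three cases.

Suppose that $A$ is $\CC^2$, $\CC^3$, $M_2(\CC)$ or $\CC\oplus M_2(\CC)$. Then spectra have at most three points. On such a set, a strictly increasing function agrees with an increasing M\"obius map which has no pole in the convex hull. To see this, normalize the extreme points and their images to $0$ and $1$, and use $\kappa x/(1+(\kappa-1)x)$ with $\kappa>0$. Passing to limits, we see that $I$ is an isocone.

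Suppose that $A$ is prime and is not $M_2(\CC)$. It is not $\CC$ either, since $I$ is non-trivial. Being narrow, $A$ has at most three classes of finite-dimensional irreducible representations. If $\N$ were zero, $A$ would be a finite sum of copies of $\CC$ and $M_2(\CC)$, which is excluded. Proposition \ref{ideal}, applied to $I$ and $-I$, gives non-zero ideals $K$ and $K'$ with $(K\cap\N)^+\subset I$ and $(K'\cap\N)^+\subset-I$. The ideal $K\cap K'\cap\N$ is non-zero by primeness, and its self-adjoint part lies in $I$. This contradicts $K_0=0$. So this case does not occur, which proves the second assertion.

Suppose finally that $A=\CC\oplus S$, where $S$ is simple and is neither $\CC$ nor $M_2(\CC)$. Then $\N=S$. If an interior point $a=(t,x)$ of $I$ satisfies $\max(x)>t$, then $\hat a$ has a non-zero component in $S$, and $S^+\subset I$ by proposition \ref{ideal}. In the same way, if an interior point satisfies $\min(x)<t$ then $-S^+\subset I$. One of these situations occurs, because the interior is not contained in $\RR1$. They do not both occur, because $K_0=0$. Up to a change of sign, we thus have $S^+\subset I$ and $t\le x$ for all interior points. Hence $I=\{(t,x)\,|\,t\le x\}$, which is an isocone.
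\end{demo}

The second assertion applies to ${\cal B}(H)$ for every Hilbert space of dimension other than two. For $M_N(\CC)$ it strengthens the triviality theorem of \cite{bes2}, and the proof does not depend on that theorem.

\subsection{The main theorem}\label{final}

\begin{theorem}\label{main}
Let $A$ be a unital $C^*$-algebra and $\F$ a family of local isotonies. Every solid cone of $A$ on which $\F$ operates is an isocone if and only if $\F$ is contained in none of the classes attached to $A$ in the following table.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Algebra & Exceptional classes\\
\hline
$\CC$, $\CC^2$, $M_2(\CC)$ & none\\
simple and infinite-dimensional & $\Aff$\\
any other narrow algebra & $\Cvx$, $\Ccv$\\
not narrow & $\Cvx$, $\Ccv$, $\Mon$\\
\hline
\end{tabular}
\end{center}
If $A$ is finite-dimensional or is not narrow, ``solid'' can be replaced with ``generating''.
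\end{theorem}
\begin{demo}
In the first row spectra have at most two points, on which a local isotony agrees with a member of $\Aff$. So every cone is a pre-isocone.

In the second row the condition is sufficient by theorem \ref{thsimple}. Conversely, $\Aff$ operates on the half-space $\{\phi\ge0\}$, where $\phi$ is any non-zero continuous form with $\phi(1)=0$. This solid cone is not an isocone, by theorem \ref{thsimple} again.

In the third row, sufficiency follows from proposition \ref{second} and theorem \ref{thnarrow}, and necessity from proposition \ref{convex}.

In the last row, sufficiency follows from theorem \ref{three}, which applies to all cones, and necessity from propositions \ref{convex} and \ref{wide}.
\end{demo}

With theorem \ref{besnard} this gives the optimal form of the finite-dimensional classification.

\begin{cor}
Let $A$ be finite-dimensional and different from $\CC$, $\CC^2$ and $M_2(\CC)$. All the generating cones of $A$ on which $\F$ operates are lexicographic sums (\ref{lex}) if and only if both of the following hold:
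\begin{enumerate}
\item $\F$ contains a function which is not convex and a function which is not concave,
\item $\F$ contains a function outside $\Mon$, or else $A$ is one of $\CC^3$, $M_N(\CC)$, $\CC\oplus M_N(\CC)$.
\end{enumerate}
\end{cor}

In particular, a family which forces the classification in $\CC^4$ forces it in every finite-dimensional algebra.

\section{Conclusion and outlook}

One might have hoped to find more noncommutative ordered spaces by allowing fewer changes of scale on causal observables. We now know how much room there is for this. A single function such as $x^3$ brings back the whole axiom, and the lexicographic structure with it. To obtain anything new one has to stay within the convex functions, the concave functions, or the matrix monotone functions of order two. Only the last class is invariant under the time reversal $f(x)\mapsto-f(-x)$, and it gives no non-trivial generating cone in $M_N(\CC)$ for $N\ge3$.

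Two problems are left open. We have determined when exceptional solid cones exist, but we have not classified them. Also, for narrow algebras of infinite dimension we do not know the exact condition on $\F$ when the cones are only assumed to be generating. The condition of theorem \ref{three} remains sufficient there, while proposition \ref{car} shows that the table of theorem \ref{main} cannot be kept unchanged.

\end{document}
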